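# Continuous Group Action on the Spectral Sheaf in Topos Quantum Physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flori removed the twisted presheaves from topos quantum theory by means of a functor $F$ which replaces each Gel'fand spectrum by a union of transformed copies. We show that $F$ is a monad. Its algebras form a topos which contains the spectral presheaf without enlargement and has the original topos as a slice. The group acts jointly continuously on every algebra for the bucket topology. For a Lie group, the state space is an equivariant sheaf for this topology if and only if all generators are bounded. We then answer Flori's question about sections over buckets for the full unitary group of a separable Hilbert space. Apart from an explicit class of contexts, a section over a connected bucket is determined by one character, with no regularity assumption. Around a maximal context each character extends uniquely up to the operator angle $\pi/4$, and beyond that angle there are no sections. In the strong topology, local sections exist exactly at the contexts which have a minimal projection.

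## 1 Introduction

The topos approach of Isham, Butterfield and Döring [1, 2] describes a quantum system by presheaves on the poset $\mathcal V$ of its *contexts*, the abelian von Neumann subalgebras of $\mathcal B(\mathcal H)$. The state space is the spectral presheaf $\underline\Sigma$, and the Kochen–Specker theorem says that it has no global section. A symmetry moves the contexts, so it maps $\underline\Sigma$ to a twisted copy of itself.

Flori [3] looked for an action of a group $G$ which is continuous and free of twisting, and tried two routes.

The first route gives $\mathcal V$ the *bucket topology*, which combines the order on contexts with the topology of $G$. It was set aside because the sections of $\underline\Sigma$ over a bucket could not be determined. They were expected to be almost always trivial, an expectation credited in [3] to Döring, and the question "how local is local?" was left open.

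The second route gives the main result of [3]. This is a functor $F$ such that $G$ acts on each component of $F\underline\Sigma$, and such that $F\underline\Omega/G\cong\underline\Omega$ for the sub-object classifier $\underline\Omega$. However, $F$ enlarges the spectra and does not preserve the terminal object, and no right adjoint was found for it. We will also see that the action is not jointly continuous in the topology used in [3].

In this paper we complete both routes and show that, for the full unitary group, they lead to the same topos.

1. For every $G$, the functor $F$ is a monad. Its algebras form a topos $\mathcal T_G$ which contains $\underline\Sigma$ itself, and $F$ is an equivalence from the original topos onto a slice of $\mathcal T_G$ (Theorem 3.1).
2. The action on each algebra is jointly continuous for the bucket topology. For a Lie group, $\underline\Sigma$ is an equivariant sheaf for this topology exactly when the generators are bounded (Theorem 4.1).
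3. For the unitary group with the norm topology we compute the sections over every connected bucket around a non-exceptional context. This gives a Kochen–Specker theorem with the sharp radius $\pi/4$ (Theorems 5.1–5.3).
4. For the strong topology we determine exactly which contexts have local sections (Theorem 6.1).

Several earlier works are related. Döring [4] treats symmetries as automorphisms of $\underline\Sigma$ which move the base poset. Raynaud and Henry [5] topologise the contexts in the covariant approach, where open sets are upper sets, whereas buckets are lower sets. Categories of contexts with more arrows than inclusions were studied by Heunen [6], and the one with unitary conjugations as arrows is used by de Silva and Barbosa [7]. Section 3 relates this category to $F$ by standard categorical arguments.

The result closest to Section 5 is the local Gleason theorem of Montina and Wolf [8]. In finite dimension, they show that an additive assignment on a connected open set of measurements with at least three outcomes is affine, provided it is a distribution. Measurable two-valued assignments are then constant almost everywhere. Sections of $\underline\Sigma$ need not be measurable, and we need their value at every context and in infinite dimension, where new exceptions appear. We therefore use a different argument, based on a small operator-valued version of the eight-ray "bug" of Kochen and Specker [9].

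## 2 Presheaves with a Group Action and the Bucket Topology

Throughout, $\dim\mathcal H\ge3$ and $\mathbb C1$ is excluded from $\mathcal V$. The topological group $G$ has a strongly continuous unitary representation $g\mapsto U_g$. We write $l_g$ for conjugation by $U_g$, and $G_{FV}$ for the subgroup fixing the context $V$ pointwise. The letter $N$ always denotes an open neighbourhood of the identity $e\in G$. We identify the characters $\lambda\in\underline\Sigma_V$ with the Boolean homomorphisms from the projections of $V$ to $\{0,1\}$.

For a presheaf $\underline A$ put $|\underline A|=\coprod_V\underline A_V$, with projection $p:|\underline A|\to\mathcal V$. We order it by setting $b\le a$ when $b$ is a restriction of $a$.

**Definition 2.1.** A *$G$-presheaf* is a presheaf $\underline A$ with an action of $G$ on $|\underline A|$ by order automorphisms for which $p$ is equivariant. It is *reduced* if $G_{FV}$ acts trivially on $\underline A_V$ for every $V$. The reduced $G$-presheaves and their equivariant natural transformations form a category $\mathcal T_G$.

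The spectral presheaf is reduced, with $g\cdot\lambda=\lambda\circ l_{g^{-1}}$. So are $\underline\Omega$, the quantity-value object $\underline{\mathbb R}^{\leftrightarrow}$ and the presheaf of clopen sub-objects of $\underline\Sigma$. Indeed, $G_{FV}$ fixes every subcontext of $V$ and all of its characters.

### 2.1 Bucket Topology

Let $G$ act by order automorphisms on a poset $X$. Following [3], a *bucket* around $x\in X$ is a set
$$N{\downarrow}x=\{g\cdot y: g\in N,\ y\le x\}.$$

**Lemma 2.1.** *The buckets are a basis for a topology on $X$, and those around $x$ are a neighbourhood basis at $x$. The action $G\times X\to X$ is jointly continuous, and equivariant monotone maps are continuous. For a $G$-presheaf, $p$ is continuous and open.*

*Proof.* If $y\le g\cdot x$ with $g\in N$, then $(Ng^{-1}){\downarrow}y\subseteq N{\downarrow}x$. This proves the first statement. If $N_1N_1\subseteq N$, the action maps $N_1g\times(g^{-1}N_1g){\downarrow}x$ into $N{\downarrow}(g\cdot x)$. An equivariant monotone map satisfies $f(N{\downarrow}x)\subseteq N{\downarrow}f(x)$, and equality holds for $f=p$. ∎

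We write $\mathcal V_B$ for $\mathcal V$ with this topology, and $\iota$ for the identity map from $\mathcal V$ with the Alexandroff topology to $\mathcal V_B$.

### 2.2 Equivariant Sheaves

A *$G$-sheaf* is a local homeomorphism $p:Y\to\mathcal V_B$ with a jointly continuous action on $Y$ for which $p$ is equivariant. These form a category $Sh_G(\mathcal V_B)$.

Open sets of $\mathcal V_B$ are lower sets, so a local section $s$ through $a\in Y_V$ is defined at every $W\subseteq V$. The value $a|_W:=s(W)$ does not depend on $s$. In this way the stalks form a $G$-presheaf $\iota^*Y$.

**Lemma 2.2.** *The functor $\iota^*$ from $G$-sheaves to $G$-presheaves is full and faithful. A $G$-presheaf $\underline A$ lies in its essential image if and only if every $a\in|\underline A|$ has a bucket on which $p$ is injective.*

*Proof.* We first show that a $G$-sheaf $Y$ carries the bucket topology of $\iota^*Y$. An open set $O\subseteq Y$ is a union of images of local sections, so it is a lower set. For $a\in O$, continuity of the action gives an $N$ with $N\cdot a\subseteq O$, and hence $N{\downarrow}a\subseteq O$.

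Now choose $O\ni a$ on which $p$ is injective. For all small $N$,
$$N{\downarrow}a=O\cap p^{-1}\big(N{\downarrow}p(a)\big),$$
which is open in $Y$. So the two topologies agree.

The condition is therefore necessary, and $\iota^*$ is full by Lemma 2.1. It is clearly faithful. Conversely, if the condition holds, $p:|\underline A|\to\mathcal V_B$ is continuous, open and locally injective. Thus $|\underline A|$ is a $G$-sheaf, and $\iota^*|\underline A|=\underline A$. ∎

When the condition holds we say simply that $\underline A$ *is a $G$-sheaf*.

## 3 The Functor $F$ as a Monad

The functor of [3] is defined on a presheaf $\underline A$ as follows.

- On objects: $(F\underline A)_V=\coprod_{[g]\in G/G_{FV}}\underline A_{l_gV}$. We write its elements as $(V,[g],a)$.
- On morphisms: the restriction of $(V,[g],a)$ to $W\subseteq V$ is $(W,[g],a|_{l_gW})$.

We put $\underline E=F\underline 1$, which is the presheaf $\underline{G/G_F}$ of [3]. For a $G$-presheaf $\underline A$, the action of [3] on $F\underline A$ is
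$$h*(V,[g],a)=(V,[hg],h\cdot a).\tag{3.1}$$

In [3], $F\underline\Sigma$ has the topology generated by the sets $F\underline S$, with $\underline S$ a clopen sub-object. Each $h$ acts continuously, but the action is not jointly continuous in general. To see this, take $G=U(n)$, and let $\underline S$ equal $\underline\Sigma$ on ${\downarrow}V$ and be empty elsewhere. Then $h*(V,[e],\lambda)\in F\underline S$ exactly when $l_hV=V$, and such $h$ do not form an open set. By Lemma 2.1, the bucket topology of (3.1) does not have this defect.

For every presheaf $\underline A$ there is a second action,
$$k\cdot(V,[g],a)=(l_kV,[gk^{-1}],a),\tag{3.2}$$
which makes $F\underline A$ a reduced $G$-presheaf. Let $j^*:\mathcal T_G\to\mathbf{Sets}^{\mathcal V^{op}}$ be the functor which forgets the action.

**Theorem 3.1.**

1. *The category $\mathcal T_G$ is a topos. The functor $F$ is a monad on $\mathbf{Sets}^{\mathcal V^{op}}$, and $\mathcal T_G$ is its category of algebras.*
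2. *The assignment $\underline A\mapsto(F\underline A\to\underline E)$ is an equivalence $\mathbf{Sets}^{\mathcal V^{op}}\simeq\mathcal T_G/\underline E$.*
3. *For every $\underline B\in\mathcal T_G$ we have $F\underline B\cong\underline E\times\underline B$, with (3.1) acting on the first factor only. Hence $F\underline B/G\cong\underline B$.*
4. *The functor $j^*$ preserves limits, colimits, exponentials and the sub-object classifier. The functor $F$ has a right adjoint.*

*Proof.* (1) Let $\mathcal C_G$ have the contexts as objects, and as arrows $W\to V$ the maps $l_g|_W$ with $l_gW\subseteq V$. A reduced $G$-presheaf gives a presheaf on $\mathcal C_G$ in which this arrow acts by $a\mapsto g^{-1}\cdot(a|_{l_gW})$. Conversely, the inclusions and the isomorphisms $l_g:V\to l_gV$ recover the restrictions and the action. So $\mathcal T_G$ is the presheaf topos on $\mathcal C_G$, and $j^*$ is restriction along $j:\mathcal V\to\mathcal C_G$.

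We have $(V,[g],a)=g^{-1}\cdot(l_gV,[e],a)$. A map $f:\underline A\to j^*\underline B$ therefore has exactly one equivariant extension to $F\underline A$, namely
$$(V,[g],a)\mapsto g^{-1}\cdot f(a).$$
This is well defined because $\underline B$ is reduced, and it commutes with restrictions. Thus $F$, with the action (3.2), is left adjoint to $j^*$. Since $j$ is bijective on objects, $j^*$ reflects isomorphisms. It also preserves colimits, so it is monadic by Beck's theorem.

(2) Given $b:\underline B\to\underline E$ in $\mathcal T_G$, define a presheaf by $\underline A_V=b^{-1}(V,[e])$. The element $g^{-1}$ maps $b^{-1}(l_gV,[e])$ bijectively onto $b^{-1}(V,[g])$. So the inclusion of $\underline A$ extends to an isomorphism $F\underline A\to\underline B$ over $\underline E$. Starting instead from $F\underline A\to\underline E$, this construction returns $\underline A$. Both identifications are natural.

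(3) The isomorphism is $(V,[g],a)\mapsto\big((V,[g]),g^{-1}\cdot a\big)$. The action (3.1) leaves the second entry fixed and is transitive on each $\underline E_V$.

(4) By (2) and (3), $j^*$ corresponds to $\underline E\times-:\mathcal T_G\to\mathcal T_G/\underline E$. In any topos this functor has both adjoints and preserves exponentials and the sub-object classifier [10, IV.7]. If $j_*$ is the right adjoint of $j^*$, then $j^*j_*$ is right adjoint to the monad $F$. ∎

Part (3) extends the isomorphisms proved in [3] for $\underline\Omega$ to all algebras. By part (2), the whole original formalism is retained in the slice, including truth objects and physical quantities which are not invariant.

The action on $\underline\Sigma$ itself moves the contexts. The next lemma, a simple case of the rigidity found in [4], shows that this cannot be avoided.

**Lemma 3.1.** *The only natural automorphism of $\underline\Sigma$ is the identity.*

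*Proof.* Let $V$ be spanned by three minimal projections $P_1,P_2,P_3$, with corresponding characters $\lambda_i$. Then $\lambda_i$ is the only character whose restriction to $\{P_i\}''$ is shared by no other character of $V$. An automorphism therefore fixes $\lambda_i$. Each two-dimensional context lies in such a $V$, so its characters are fixed too. Every character is determined by its restrictions to two-dimensional contexts. ∎

## 4 From Algebras of $F$ to Sheaves for the Bucket Topology

By Lemma 2.1, the action $G\times|\underline\Sigma|\to|\underline\Sigma|$ is always jointly continuous. We now determine when this bundle is a sheaf.

**Definition 4.1.** The set $N$ *separates* $V$ if, for $g,h\in N$ and projections $P,Q\in V$, the equality $l_gP=l_hQ$ implies $P=Q$.

**Lemma 4.1.**

1. *If $\operatorname{Re}\langle\psi,U_g\psi\rangle>1/\sqrt2$ for all $g\in N$ and all unit vectors $\psi$, then $N$ separates every context.*
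2. *Every finite-dimensional context is separated by some $N$.*
3. *If $N$ separates $V$, $\underline A$ is reduced and $a\in\underline A_V$, then $p$ is injective on $N{\downarrow}a$.*

*Proof.* Let $P\ne Q$ be projections in $V$. After exchanging them if necessary, there is a unit vector $\psi$ with $P\psi=\psi$ and $Q\psi=0$. If $l_gP=l_hQ$, then $U_g\psi\perp U_h\psi$. This is impossible when both vectors make a real angle smaller than $\pi/4$ with $\psi$, which proves (1). For finite-dimensional $V$ only finitely many $\psi$ are needed, so (2) follows from strong continuity.

For (3), suppose $l_gW=l_hW'$ with $W,W'\subseteq V$ and $g,h\in N$. By separation, $h^{-1}g$ fixes every projection of $W$. Hence $W=W'$ and $h^{-1}g\in G_{FW}$, so $g\cdot(a|_W)=h\cdot(a|_{W'})$. ∎

**Theorem 4.1.**

1. *If the representation is norm continuous, every object of $\mathcal T_G$ is a $G$-sheaf. For an arbitrary strongly continuous representation, this holds over the open subspace of finite-dimensional contexts.*
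2. *For $G=\mathcal U(\mathcal H)$ with the norm topology,*
$$\mathcal T_G\simeq Sh_G(\mathcal V_B),\qquad \mathbf{Sets}^{\mathcal V^{op}}\simeq Sh_G(\mathcal V_B)/\underline E .$$
3. *For a finite-dimensional Lie group, $\underline\Sigma$ is a $G$-sheaf if and only if every one-parameter subgroup has a bounded generator.*

*Proof.* (1) Combine Lemmas 2.2 and 4.1.

(2) The group $G_{FV}$ is the unitary group of the commutant $V'$, which is norm connected. It acts continuously on the discrete stalk at $V$ of any $G$-sheaf, and hence trivially. So every $G$-sheaf is reduced. Now apply (1), Lemma 2.2 and Theorem 3.1.

(3) If the generators are bounded, the chart $\exp(t_1\xi_1)\cdots\exp(t_d\xi_d)$ shows that the representation is norm continuous, and (1) applies.

Suppose that a one-parameter subgroup $g(t)$ has an unbounded generator. Lemma 8.2 gives $t_0=0$, a sequence $t_j\to0$ and vectors $\psi_k$ such that the family $U_{g(t_j)}\psi_k$, for $k\ge1$ and $0\le j\le k$, is orthonormal. Let $V$ be the context generated by the projections onto these vectors. For $n\ge1$ put
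$$P_n=\sum_{k\ge n}|\psi_k\rangle\langle\psi_k|,\qquad Q_n=l_{g(t_n)}P_n .$$
Both lie in $V$, and $P_nQ_n=0$. The $P_n$ are non-zero and decreasing. By compactness of $\underline\Sigma_V$, some character $\lambda$ has $\lambda(P_n)=1$ for all $n$.

Any $N$ contains some $g(t_n)$. Then $N{\downarrow}\lambda$ contains both $\lambda|_{\{Q_n\}''}$ and $g(t_n)\cdot(\lambda|_{\{P_n\}''})$. These are characters of the same context, and their values on $Q_n$ are $0$ and $1$. By Lemma 2.2, $\underline\Sigma$ is not a $G$-sheaf. ∎

For unbounded generators, the sheaf over the finite-dimensional contexts still determines $\underline\Sigma$. Indeed, $\underline\Sigma_V$ is the inverse limit of the spectra of the finite-dimensional subcontexts of $V$.

## 5 Sections of the Spectral Sheaf over Buckets

The sheaf proposed in [3] is the direct image $\iota_*\underline\Sigma$. We write $\Gamma(N,V)$ for its set of sections over $N{\downarrow}V$. Such a section is a $\{0,1\}$-valued function $\nu$ on the projections of $\bigcup_{g\in N}l_gV$ which is a character on each $l_gV$. No continuity or measurability is imposed.

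In this section $\mathcal H$ is separable and $G=\mathcal U(\mathcal H)$ has the norm topology.

**Definition 5.1.** A context is *exceptional* if it is two-dimensional, or if it is finite-dimensional and exactly two of its minimal projections have infinite rank.

Maximal contexts are never exceptional. When $\mathcal H$ is finite-dimensional, only the two-dimensional contexts are exceptional.

### 5.1 Rigidity of Sections

**Lemma 5.1.** *Let $P_1,P_2,P_3$ be non-zero projections with sum $1$. Assume that $P_1$ has finite rank, or that all three have infinite rank. Let $\kappa:N\to\{1,2,3\}$ satisfy*
$$\kappa(g)=i\ \text{ and }\ l_gP_i=l_hP_i\quad\Longrightarrow\quad\kappa(h)=i.\tag{5.1}$$
*Then $\kappa^{-1}(1)$ is open and closed in $N$.*

*Proof.* Fix $g_0\in N$, and choose $\delta>0$ such that the ball of radius $3\delta$ about $g_0$ lies in $N$. Choose $0<\eta<\delta$ such that the seven paths of Lemma 8.1 are defined on $[0,\eta]$ and stay at distance less than $\delta$ from the identity. For $X=P_jXP_i$ with $i\neq j$, put $R_X=e^{X-X^*}$. Then $\|R_X-1\|\le\|X\|$.

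*Step 1.* Let $\{i,j,k\}=\{1,2,3\}$, and let $X=P_jXP_i$ satisfy $\|X\|<\eta$ and $\operatorname{rank}X\le\operatorname{rank}P_k$. We claim that
$$\kappa(gR_X)=\kappa(g)\quad\text{whenever }\|g-g_0\|<2\delta .\tag{5.2}$$

Condition (5.1) is invariant under left translation. So we may take $g=1$ and $(i,j,k)=(1,2,3)$, with $\kappa$ defined on the ball of radius $\delta$ about $1$.

Since $R_X$ commutes with $P_3$, we have $\kappa(1)=3$ if and only if $\kappa(R_X)=3$. Replacing $X$ by $-X^*$ exchanges the indices $1$ and $2$ and leaves $R_X$ unchanged. It is therefore enough to exclude the case $\kappa(1)=1$, $\kappa(R_X)=2$.

Let $X=w\theta$ be the polar decomposition, with $\theta$ regarded as an operator on $\mathcal K=(\ker X)^\perp\subseteq P_1\mathcal H$. The rank condition gives an isometry $w':\mathcal K\to P_3\mathcal H$. Define the isometry
$$J:\mathcal K^3\to\mathcal H,\qquad J(\xi_1,\xi_2,\xi_3)=\xi_1+w\xi_2+w'\xi_3 .$$
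For a continuous path $\rho:[0,\eta]\to SO(3)$, apply the functional calculus to each matrix entry and put
$$\hat\rho=J\rho(\theta)J^*+(1-JJ^*).$$
This is a unitary with $\|\hat\rho-1\|\le\sup_t\|\rho(t)-1\|$. If $\pi_i(t)$ is the projection onto the $i$-th column of $\rho(t)$, then
$$l_{\hat\rho}P_i=J\pi_i(\theta)J^*+P_i(1-JJ^*).$$
This projection depends only on $i$ and on that column.

Each of the eight labelled vectors of Lemma 8.1 therefore defines a projection. Call a vector with label $i$ *true* if $\kappa(\hat\rho)=i$ for one of the seven paths in which it occurs. By (5.1) the choice of path does not matter.

The vector $u$ defines $P_1$, so it is true. The operator $R_X$ equals $\hat\rho$ when $\rho(t)$ is the rotation by $t$ in the first two coordinates. Hence $v$ defines $l_{R_X}P_2$, and it is true as well.

The pairs $\{u,a\}$, $\{u,a'\}$, $\{b,v\}$ and $\{v,b'\}$ show that $a,a',b,b'$ are false. The triples $\{b,a,c\}$ and $\{c',a',b'\}$ then show that $c$ and $c'$ are true. But $c$ and $c'$ are different columns of one path. This contradiction proves (5.2).

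*Step 2.* Let $\|g-g_0\|<\delta$, $j\in\{2,3\}$ and $X=P_jXP_1$ with $\|X\|<\eta$. We claim that $\kappa(gR_X)=\kappa(g)$.

If all three projections have infinite rank, this is Step 1. Otherwise $X$ has finite rank. Its singular value decomposition writes $R_X$ as a finite product of commuting operators $R_{X_\alpha}$, with $X_\alpha$ of rank one and $\|X_\alpha\|<\eta$. Every partial product is within $\eta$ of $1$, so Step 1 applies to each factor in turn.

*Step 3.* Consider the map $(X_2,X_3,L)\mapsto R_{X_2}R_{X_3}e^L$, where $X_j=P_jX_jP_1$ and $L$ is skew-adjoint and commutes with $P_1$. Its derivative at $0$ is an isomorphism onto the real Banach space of skew-adjoint operators. By the inverse function theorem, every $g$ close to $g_0$ has the form $g_0R_{X_2}R_{X_3}e^L$ with $\|X_j\|<\eta$.

Step 2 gives $\kappa(g_0R_{X_2}R_{X_3})=\kappa(g_0)$. Since $e^L$ commutes with $P_1$, condition (5.1) shows that $\kappa(g)=1$ if and only if $\kappa(g_0)=1$. ∎

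**Lemma 5.2.** *Let $V$ be non-exceptional and $N$ connected. Let $\lambda_g\in\underline\Sigma_V$, for $g\in N$, satisfy $\lambda_g(P)=\lambda_h(P)$ whenever $P\in V$ is a projection with $l_gP=l_hP$. Then $\lambda_g$ is independent of $g$.*

*Proof.* For a triple in $V$ as in Lemma 5.1, define $\kappa(g)$ by $\lambda_g(P_{\kappa(g)})=1$. That lemma shows that $\lambda_g(P_1)$ is constant.

Since $\dim V\ge3$, every minimal projection of finite rank occurs as $P_1$ in such a triple. Taking sums and complements, $\lambda_g(P)$ is constant whenever $P$ or $1-P$ has finite rank.

Suppose that both have infinite rank. If one of them is a sum of two projections of infinite rank in $V$, we take the other as $P_1$, and $\lambda_g(P)$ is again constant.

If neither splits in this way, neither dominates an infinite orthogonal sequence of non-zero projections of $V$, since the sum of the even terms would split it. So $V$ is finite-dimensional, and each of $P$ and $1-P$ dominates exactly one minimal projection of infinite rank. Then $V$ is exceptional, contrary to assumption. ∎

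**Theorem 5.1.** *Let $V$ be non-exceptional and $N$ connected. Restriction to $V$ is a bijection from $\Gamma(N,V)$ onto the set of $\lambda\in\underline\Sigma_V$ such that*
$$\lambda(P)=\lambda(Q)\quad\text{for all projections }P,Q\in V\text{ with }l_gP=l_hQ\text{ for some }g,h\in N.\tag{5.3}$$
*The section belonging to $\lambda$ is $\nu_\lambda(l_gP)=\lambda(P)$.*

*Proof.* Given a section $\nu$, apply Lemma 5.2 to $\lambda_g(P)=\nu(l_gP)$. This gives $\nu(l_gP)=\lambda_e(P)$ for all $g\in N$. Conversely, the formula for $\nu_\lambda$ defines a function exactly when (5.3) holds, and that function is a character on each $l_gV$. ∎

Lemma 5.2 also settles the same question for the second base space of [3], the poset $\Lambda(\underline{G/G_F})=|\underline E|$ with the action (3.1). A section over the bucket $N{\downarrow}(V,[e])$ in that space is exactly a family $(\lambda_g)$ as in the lemma. For connected $N$ and non-exceptional $V$, the set of these sections is $\underline\Sigma_V$.

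### 5.2 The Critical Radius

Let $N_r=\{e^{iK}:K=K^*,\ \|K\|<r\}$. This is a connected open neighbourhood of the identity.

**Theorem 5.2.** *Let $V$ be non-exceptional.*

1. *If $0<r\le\pi/4$, then $\Gamma(N_r,V)\cong\underline\Sigma_V$.*
2. *If $r>\pi/4$, then $\Gamma(N_r,V)$ corresponds to the characters which agree on any two unitarily equivalent projections of $V$. It is empty if $V$ is maximal or infinite-dimensional.*

*Proof.* (1) If $\|K\|<\pi/4$, then $\operatorname{Re}e^{iK}\ge\cos\|K\|>1/\sqrt2$. By Lemma 4.1, $N_r$ separates $V$, so every character satisfies (5.3).

(2) The stated characters satisfy (5.3). Suppose instead that $P,Q\in V$ are unitarily equivalent, with $\lambda(P)=1$ and $\lambda(Q)=0$. If $P$ or $1-P$ has finite rank, put $P'=P(1-Q)$ and $Q'=Q(1-P)$. Otherwise put $P'=P$ and $Q'=1-P$. In both cases $P'$ and $Q'$ are orthogonal and of equal rank, with $\lambda(P')=1$ and $\lambda(Q')=0$.

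Let $w$ be a partial isometry from $P'$ onto $Q'$, and put $g=e^{\frac\pi4(w-w^*)}$. Both $g$ and $g^{-1}$ lie in $N_r$. Since $l_{g^2}P'=Q'$, we have $l_gP'=l_{g^{-1}}Q'$. So (5.3) fails.

In a finite-dimensional maximal context, all minimal projections are unitarily equivalent. An infinite-dimensional context contains a projection $P$ such that $P$ and $1-P$ have infinite rank, and these two are unitarily equivalent. In neither case does any character remain. ∎

In particular, the contexts obtained by rotating a basis of $\mathbb C^n$ by elements of $N_r$ admit exactly $n$ non-contextual value assignments if $r\le\pi/4$, and none if $r>\pi/4$. The threshold is the same for all $n\ge3$.

### 5.3 The Stalks

For any context $V$, the germs of the sections $\nu_\lambda$ over $N_{\pi/4}{\downarrow}V$ define an injection $\underline\Sigma_V\to(\iota_*\underline\Sigma)_V$. It compares the sheaf of Theorem 4.1 with the one proposed in [3].

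**Theorem 5.3.** *This injection is a bijection if and only if $V$ is not exceptional.*

*Proof.* The sets $N_r$ form a neighbourhood basis, so one direction follows from Theorem 5.2.

Let $V$ be exceptional and put $N=N_{\pi/4}$. If $\dim V=2$, let $P_1,P_2$ be its minimal projections and put $T=\{g\in N:l_gP_1=P_1\}$. Otherwise let $P_1,P_2$ be the minimal projections of infinite rank and put $T=\{g\in N:l_gP_1-P_1\text{ is compact}\}$.

On $l_gV$ choose the character which equals $1$ on $l_gP_1$ if $g\in T$, and on $l_gP_2$ if $g\notin T$. We check that these choices are compatible. If $l_gP=l_hQ$, then $P=Q$ by Lemma 4.1. The two values agree if $P$ dominates both or neither of $P_1,P_2$. In the remaining case, $P$ or $1-P$ equals $P_1$, exactly when $\dim V=2$ and up to finite rank otherwise. Then $g\in T$ if and only if $h\in T$, so the values again agree.

We have $e\in T$. Let $w=P_2wP_1$ be a partial isometry of the largest possible rank, and put $g=e^{t(w-w^*)}$. Then $P_2(l_gP_1)P_1=(\sin t\cos t)\,w$, so $g\notin T$ for small $t\ne0$. Hence the germ of our section is not that of any $\nu_\lambda$. ∎

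## 6 Buckets in the Strong Topology

We return to strongly continuous representations. Here a Kochen–Specker contradiction can occur inside every bucket around a context.

**Theorem 6.1.**

1. *If $V$ has a minimal projection, the stalk $(\iota_*\underline\Sigma)_V$ is non-empty for every $G$.*
2. *Suppose that a one-parameter subgroup of $G$ acts by translations on $\mathcal H\cong L^2(\mathbb R)\otimes\mathcal K$. Then some context has an empty stalk.*
3. *Let $\mathcal H$ be separable and let $G=\mathcal U(\mathcal H)$ have the strong topology. Then the stalk at $V$ is non-empty if and only if $V$ has a minimal projection.*

*Proof.* (1) We use the polar cap colouring familiar from [11]. Let $\psi$ be a unit vector in the range of a minimal projection $P_0$, and put $N=\{g:|\langle\psi,U_g\psi\rangle|^2>1/2\}$. Set $\nu(Q)=1$ exactly when $\langle\psi,Q\psi\rangle>1/2$.

For $g\in N$ we have $\langle\psi,(l_gP_0)\psi\rangle>1/2$. Every projection of $l_gV$ either dominates $l_gP_0$ or is orthogonal to it. So on $l_gV$ the function $\nu$ is the character belonging to $l_gP_0$.

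(2) By [9] there are orthonormal bases $B_q$ of $\mathbb C^3$, indexed by $q\in\mathbb Z/m$, such that no $\{0,1\}$-valued function on their rays takes the value $1$ exactly once on each basis. We identify rays with rank-one projections.

For $k\ge1$ write each $x\in\mathbb R$ as
$$x=(3mn+3q+i)(3m)^{-k}+y,\qquad n\in\mathbb Z,\quad 0\le q<m,\quad 0\le i<3,\quad 0\le y<(3m)^{-k}.$$
Thus $3q+i$ is the $k$-th digit of $x$ in base $3m$. This gives a factorisation
$$\mathcal H\cong\ell^2(\mathbb Z)\otimes\mathbb C^m\otimes\mathbb C^3\otimes L^2[0,(3m)^{-k})\otimes\mathcal K .$$
For a projection $\pi$ on $\mathbb C^3$, let $Q_k(q,\pi)$ act as $|q\rangle\langle q|\otimes\pi$ on $\mathbb C^m\otimes\mathbb C^3$ and as the identity on the other factors.

Operators with different $k$ act on different digits, so they commute. Hence the projections $Q_k(q,\pi)$ with $\pi\in B_q$, for all $k$ and $q$, generate a context $V_0$. Translation by $\tau_k=3(3m)^{-k}$ conjugates $Q_k(q,\pi)$ into $Q_k(q+1,\pi)$, because a carry affects only $n$.

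Given $N$, choose $k$ so large that $N$ contains the translations by $j\tau_k$ for $0\le j<m$. The $j$-th translate of $V_0$ contains $Q_k(q,\pi)$ for all $q$ and all $\pi\in B_{q-j}$. A section $\nu\in\Gamma(N,V_0)$ has $\nu(Q_k(q,1))=1$ for one value of $q$. For that $q$, the function $\pi\mapsto\nu(Q_k(q,\pi))$ takes the value $1$ exactly once on every basis. This is impossible, so $\Gamma(N,V_0)=\emptyset$ for every $N$.

(3) By (1) we need only consider a context $V$ without minimal projections. We use the following fact from multiplicity theory [12, §§9.3–9.4]. On a separable space, any two abelian von Neumann algebras without minimal projections and of uniform infinite multiplicity are unitarily equivalent.

Take $\mathcal K=\ell^2$ in (2). Then $V_0$ has uniform infinite multiplicity, and by (1) it has no minimal projection.

The algebra $V$ is isomorphic to $L^\infty([0,1]^2)$. Let $W\subseteq V$ consist of the functions of the first variable. The commutant $W'$ contains infinitely many orthogonal projections of central support $1$, namely the indicators of disjoint horizontal strips. So $W$ has uniform infinite multiplicity, and it is conjugate to $V_0$. Its stalk is therefore empty. Since $N{\downarrow}W\subseteq N{\downarrow}V$, the stalk at $V$ is empty too. ∎

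Part (2) applies to the Schrödinger representation of the Heisenberg group and to the massive one-particle representations of the Poincaré group.

## 7 Conclusions

We have obtained a jointly continuous group action on the state space without enlarging it or changing its logic. The steps were the following.

1. We identified $F$ as a monad. The state space, the sub-object classifier and the quantity-value object are already algebras for it. The object $F\underline\Sigma$ is $\underline{G/G_F}\times\underline\Sigma$, and the action of [3] moves only the first factor.
2. We showed that, for the unitary group with the norm topology, the algebras are exactly the equivariant sheaves for the bucket topology. For a Lie group, boundedness of the generators is necessary and sufficient for $\underline\Sigma$ to be such a sheaf.
3. We computed the sections over connected norm buckets around non-exceptional contexts. For small buckets they are in bijection with the Gel'fand spectrum, so the expected triviality fails. Around a maximal context they disappear as soon as the radius exceeds $\pi/4$.
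4. We showed that, in the strong topology, the stalks are empty exactly at the contexts without minimal projections.

The complete descriptions in items 3 and 4 concern the full unitary group of a separable Hilbert space. We do not know whether every Lie group representation with an unbounded generator has a context with an empty stalk.

## 8 Appendix

The orthogonality pattern in the first lemma is that of Kochen and Specker [9]. We need a realisation of it which shrinks continuously onto the standard basis $e_1,e_2,e_3$ of $\mathbb R^3$.

**Lemma 8.1.** *For small $t\ge0$ there are unit vectors depending continuously on $t$, namely $u,b,c'$ with label $1$, $v,a,a'$ with label $2$ and $c,b'$ with label $3$, with the following properties.*

- *At $t=0$, each vector with label $i$ equals $e_i$.*
- *We have $u=e_1$ and $v=(-\sin t,\cos t,0)$.*
- *Each of the following seven sets consists of columns, in the positions given by the labels, of a continuous path in $SO(3)$ starting at the identity:*
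$$\{u,a\},\ \{u,a'\},\ \{b,v\},\ \{v,b'\},\ \{b,a,c\},\ \{c',a',b'\},\ \{c',c\}.$$

*Proof.* Put $\epsilon=-\tan t$, and let $s=s(t)\ge0$ be the small solution of
$$\epsilon^2=\frac{s^4(1-s^2)}{1+s^6}.\tag{8.1}$$
The right side is strictly increasing for small $s\ge 0$. So $s$ is continuous, and $|\epsilon|/s^2\to1$ as $t\to0$. For $t>0$ normalise the vectors
$$u=(1,0,0),\qquad v=(\epsilon,1,0),$$
$$a=(0,1,-s),\qquad b=\Big(1,-\epsilon,-\frac\epsilon s\Big),\qquad c=\Big(\frac{\epsilon(1+s^2)}s,\ s,\ 1\Big),$$
$$a'=(0,1,s^3),\qquad b'=\Big(\frac{s^3}\epsilon,-s^3,1\Big),\qquad c'=\Big(1,\ \frac{s^6}{\epsilon(1+s^6)},\ -\frac{s^3}{\epsilon(1+s^6)}\Big).$$
Since $\epsilon/s\to0$ and $s^3/\epsilon\to0$, each has the required limit at $t=0$. All the required scalar products vanish identically in $\epsilon$ and $s$, except
$$c\cdot c'=\frac{\epsilon(1+s^2)}s-\frac{s^3(1-s^4)}{\epsilon(1+s^6)},$$
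which vanishes by (8.1). Within each of the seven sets the labels are distinct. Completing the five pairs by cross products gives the paths. ∎

**Lemma 8.2.** *Let $K$ be an unbounded self-adjoint operator and put $U_t=e^{itK}$. There are numbers $t_j\to0$ with $t_0=0$, and vectors $\psi_k$, such that the family $U_{t_j}\psi_k$, for $k\ge1$ and $0\le j\le k$, is orthonormal.*

*Proof.* Choose points $E_n$ in the spectrum of $K$ with $|E_n|\to\infty$. For $(t_j)\in\prod_{j\ge1}[0,1/j]$ put
$$z^{(k)}(E)=(e^{iEt_1},\dots,e^{iEt_k})\in\mathbb T^k .$$
Fix $k$, $M$ and a non-empty open set $O\subseteq\mathbb T^k$. The sequences $(t_j)$ with $z^{(k)}(E_n)\in O$ for some $n\ge M$ form an open set. It is dense because $2\pi/|E_n|\to0$. By Baire's theorem we can fix $(t_j)$ so that, for every $k$, every tail of the sequence $z^{(k)}(E_n)$ is dense in $\mathbb T^k$.

Fix $k$, put $z_0=1$, and define $\Phi(z)=(\bar z_iz_j)_{0\le i<j\le k}$ on $\mathbb T^k$. The characters $\bar z_iz_j$ with $i\ne j$ are distinct and non-trivial. So the composite of $\Phi$ with any non-zero real linear functional is a non-zero function of mean zero, and it takes both signs. Hence $0$ is interior to the convex hull of $\Phi(\mathbb T^k)$. It is then interior to the convex hull of finitely many points of $\Phi(\mathbb T^k)$, and this remains true after a small perturbation of those points.

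Given $R>0$, approximate these points by points $\Phi(z^{(k)}(E_{n_\alpha}))$, where the $E_{n_\alpha}$ are distinct and lie outside $[-R,R]$. Take unit vectors $\xi_\alpha$ with spectral supports in small disjoint intervals about the $E_{n_\alpha}$, also outside $[-R,R]$. If the intervals are small enough, $0$ is a convex combination, with weights $p_\alpha$, of the points
$$\big(\langle U_{t_i}\xi_\alpha,U_{t_j}\xi_\alpha\rangle\big)_{i<j}.$$
Put $\psi_k=\sum_\alpha\sqrt{p_\alpha}\,\xi_\alpha$. Cross terms vanish because the spectral supports are disjoint. So $U_{t_0}\psi_k,\dots,U_{t_k}\psi_k$ are orthonormal.

Construct the $\psi_k$ successively, each time choosing $R$ so that $[-R,R]$ contains the spectral supports of the earlier ones. Vectors with different $k$ are then orthogonal. ∎
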